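\documentclass{llncs}

\usepackage{latexsym}

\newcommand{\At}{\mbox{{\it At}}}
\newcommand{\srch}{\mbox{{\it search}}}
\newcommand{\n}{\mbox{{\bf not}}}
\newcommand{\lar}{\leftarrow}

\title{Computing stable models of 2-programs: a short proof of the
worst-case estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Computing stable models of 2-programs}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Lonc and Truszczy\'nski proved that all stable models of a logic program
with at most two literals per clause can be computed in time
$O(m3^{n/3})$, where $m$ is the size of the program and $n$ is the number
of its atoms. We give a short, self-contained proof of this theorem. It
replaces the case analysis by a single branching rule, obtained by
averaging. The same argument yields the exact maximum number of stable
models of such programs.
\end{abstract}

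\section{Introduction}
\label{intro}

Under the semantics of Gelfond and Lifschitz \cite{gl88}, a logic program
describes a family of sets of atoms, its stable models. For a
propositional program of size $m$ with $n$ atoms, exhaustive search lists
this family in time $O(m2^n)$. Lonc and Truszczy\'nski \cite{lt02}
improved on that bound for several classes of programs. The subject of
this paper is their theorem on {\em 2-programs}, in which a clause has at
most two literals, the head included. It states that all stable models of
a 2-program can be computed in time $O(m3^{n/3})=O(m\times 1.44225^n)$.

The proof in \cite{lt02} simplifies the program after each decision and
then inspects the local structure of what remains. It distinguishes six
cases, two of which split further, and ends with a recurrence that takes
the maximum of four expressions. The same authors later extended the
theorem to minimal models of 2-CNF theories \cite{lt06}, using a framework
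of cover functions, simplifying functions and measures.

Another proof can be assembled from results on graphs. One first
eliminates positive literals from the bodies of clauses. Complements of
stable models then become kernels of a digraph (see
\cite[Proposition 2]{wwm14}), and so maximal independent sets of its
underlying graph. There are at most $3^{n/3}$ such sets \cite{mm60,mm65},
and they can be listed by the algorithm of Tomita, Tanaka and Takahashi
\cite{ttt06}. This way of counting stable models is mentioned without
proof in \cite{lt02}; see also \cite{bs14} for the corresponding bound in
abstract argumentation. The argument closest to ours is Wood's proof
\cite{wo11} of the bound for graphs, which branches over the closed
neighborhood of a vertex of minimum degree. Wood credits Kratsch with a
similar proof.

We work directly with the atoms whose values are decided by assuming that
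one atom is false. Each undecided atom divides one unit of weight equally
among the undecided atoms that it would decide. Some atom $x$ receives at
most one unit, and we branch over the atoms that could decide $x$. A
branch that decides $k$ atoms gains a factor of $3^{-k/3}\leq 1/k$, so
these factors add up to at most 1. This is the whole estimate. The program
is never simplified, there are no cases to distinguish, and no theorem on
graphs or logic programs is needed. The algorithm is deterministic, uses
polynomial space and outputs each stable model exactly once.

\section{Preliminaries}
\label{prel}

Throughout the paper, $P$ is a 2-program of size $m$, and $\At$ is the set
of its $n$ atoms, where $1\leq n\leq m$. Thus, $P$ consists of {\em facts}
$y\lar$, clauses $y\lar z$ and $y\lar \n(z)$ (we allow $y=z$), and {\em
constraints}, which are clauses without a head. Running times refer to the
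usual random-access machine.

For $M\subseteq\At$, the {\em reduct} $P^M$ consists of the facts of $P$,
the clauses $y\lar z$ of $P$, and a fact $y\lar$ for each clause
$y\lar\n(a)$ of $P$ with $a\notin M$. The set $M$ is a {\em stable model}
of $P$ if it is the least model of $P^M$ and does not satisfy the body of
any constraint.

We view a clause $y\lar z$ as an arc from $z$ to $y$, and regard every
atom as reachable from itself. The least model of $P^M$ is then the set of
atoms reachable from the facts of $P^M$. In particular, one graph search
and one pass over the constraints decide in time $O(m)$ whether $M$ is
stable.

Let $B$ be the set of atoms reachable from the facts of $P$. For an atom
$a$, let $R(a)$ be the set of atoms reachable from the heads of clauses
with the body $\n(a)$. We define
\[
U_0=\At\setminus B \ \ \mbox{and}\ \ D(a)=\{a\}\cup R(a).
\]
Informally, $U_0$ consists of the atoms that are undecided at the start,
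and $D(a)$ consists of atoms that are decided once $a$ is assumed false.

\begin{proposition}
\label{cover}
Let $M$ be a stable model of $P$ and let $K=\At\setminus M$. Then
\[
K\subseteq U_0\subseteq\bigcup_{a\in K}D(a),
\ \ \mbox{and}\ \ D(a)\cap K=\{a\}\ \mbox{for every $a\in K$.}
\]
\end{proposition}
Proof: By our description of the least model of $P^M$, we have
$M=B\cup\bigcup_{a\in K}R(a)$. So, $K$ is disjoint from $B$ and from the
sets $R(a)$, $a\in K$, and every atom outside $B$ lies in $K$ or in one of
these sets. \hfill$\Box$

\section{An algorithm for stable model computation}
\label{alg}

Let $U$ be a nonempty set of atoms. For $a,x\in U$ we define
\[
k(a)=|D(a)\cap U|,\qquad A(x)=\{a\in U\colon x\in D(a)\},\qquad
w(x)=\sum_{a\in A(x)}\frac{1}{k(a)}.
\]
These quantities are always taken with respect to the current set $U$.
Since $a\in D(a)$, we have $k(a)\geq 1$. Each $a\in U$ contributes
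$1/k(a)$ to exactly $k(a)$ of the weights. Hence,
$\sum_{x\in U}w(x)=|U|$ and {\em there is an atom $x\in U$ with
$w(x)\leq 1$}.

In the following procedure, $F$ is the set of atoms assumed false and $U$
is the set of undecided atoms. The algorithm computes $U_0$ and all the
sets $D(a)$, and then calls $\srch(\emptyset,U_0)$.

\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\kill
$\srch(F,U)$\\
(1)\>{\bf if} $U=\emptyset$ {\bf then}\\
(2)\>\>output $\At\setminus F$ if it is a stable model of $P$\\
(3)\>{\bf else}\\
(4)\>\>take the first $x\in U$ with $w(x)\leq 1$, and let
       $A(x)=\{a_1,\ldots,a_r\}$;\\
(5)\>\>{\bf for} $i=1$ {\bf to} $r$ {\bf do}\\
(6)\>\>\>$\srch(F\cup\{a_i\},\
         U\setminus(D(a_i)\cup\{a_1,\ldots,a_{i-1}\}))$.
\end{tabbing}

We refer to $|U|$ as the {\em size} of a call, and to the calls it makes
in line (6) as its {\em children}. The $i$th child has size at most
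$|U|-k(a_i)<|U|$, so the algorithm terminates.

\begin{proposition}
\label{correct}
The call $\srch(\emptyset,U_0)$ outputs every stable model of $P$ exactly
once, and outputs nothing else.
\end{proposition}
Proof: Line (2) outputs only stable models. Let $M$ be a stable model and
let $K=\At\setminus M$. We say that a call $\srch(F,U)$ is {\em good} if
$F\subseteq K\subseteq F\cup U$. The initial call is good by Proposition
\ref{cover}. The parent of a good call is good, since line (6) enlarges
$F$ and does not enlarge $F\cup U$.

Let us consider a good call with $U\not=\emptyset$ and the atom $x$ that
it selects. As $x\in U_0$, Proposition \ref{cover} gives an atom $a\in K$
with $x\in D(a)$. We have $a\notin F$, for otherwise $x$ would have been
removed from $U$ when $a$ entered $F$. Thus, $a\in U$ and so $a\in A(x)$.
Let $i$ be the least index with $a_i\in K$. By Proposition \ref{cover},
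the only element of $K$ that is removed from $U$ in the $i$th child is
$a_i$, and it is added to $F$. Hence, that child is good. No other child
is good: the earlier ones have an atom outside $K$ in $F$, and the later
ones have $a_i$ in neither $F$ nor $U$.

It follows that the good calls form a single path, ending in a call of
size 0. A call of size 0 is good if and only if $F=K$. So, $M$ is output
exactly once. \hfill$\Box$

\section{Worst-case performance for 2-programs}
\label{perf}

We will now prove the two theorems of Lonc and Truszczy\'nski on
arbitrary 2-programs \cite{lt02,lt06}.

\begin{theorem}
\label{time}
All stable models of a 2-program of size $m$ with $n$ atoms can be
computed in time $O(m3^{n/3})$.
\end{theorem}

\begin{theorem}
\label{number}
A 2-program with $n$ atoms has at most $3^{n/3}$ stable models.
\end{theorem}

We use the inequality $k\leq 3^{k/3}$, valid for all positive integers
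$k$. Indeed, $k^3\leq 3^k$ for $k=1,2,3$, and
$(k+1)^3/k^3\leq 64/27<3$ for $k\geq 3$.

\begin{proposition}
\label{count}
For every $j\geq 0$, the recursion tree rooted at a call of size $u$
contains at most $3^{(u-j)/3}$ calls of size $j$.
\end{proposition}
Proof: We use induction on $u$. Since sizes strictly decrease, the number
in question is 0 if $u<j$, and 1 if $u=j$. If $u>j$, the induction
hypothesis applied to the children bounds it by
\[
\sum_{i=1}^r 3^{(u-k(a_i)-j)/3}
\leq 3^{(u-j)/3}\sum_{i=1}^r\frac{1}{k(a_i)}
= 3^{(u-j)/3}\,w(x).
\]
The assertion follows, as $w(x)\leq 1$. \hfill$\Box$

\medskip
\noindent
Proof of Theorems \ref{time} and \ref{number}: Since $|U_0|\leq n$, the
algorithm makes at most $3^{(n-j)/3}$ calls of size $j$. For $j=0$, this
bound and Proposition \ref{correct} give Theorem \ref{number}.

We compute $U_0$ and the sets $D(a)$ by $n+1$ graph searches, and store
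the relation $x\in D(a)$ in an $n\times n$ table. This takes time $O(mn)$.
We keep $F$ on a stack and $U$ in a list. A call of size 0 takes time
$O(m)$. A call of size $j\geq 1$ needs only the $j^2$ entries of the table
indexed by $U$. It can test the condition $w(x)\leq 1$ exactly, because
$j!\,w(x)$ is an integer not exceeding $j\cdot j!$. Thus, not counting the
work of its children, it takes time $O(j^c)$ for an absolute constant $c$.
The total time is
\[
O\Bigl(mn+m3^{n/3}+3^{n/3}\sum_{j\geq 1}j^c\,3^{-j/3}\Bigr)=O(m3^{n/3}),
\]
as $n\leq 3^{n/3}$ and the series converges. \hfill$\Box$

\medskip
The depth of the recursion is at most $n$, so the space used is
polynomial.

The same induction gives the exact bound stated in \cite{lt02}. Let $g_n$
be the largest product of positive integers whose sum is $n$, with
$g_0=1$. (Vatter \cite{va11} discusses the connection between this number
and maximal independent sets.) A product does not decrease if we merge a
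summand 1 with another summand, replace $k\geq 4$ by $2$ and $k-2$, or
replace $2,2,2$ by $3,3$. Hence, for $n\geq 2$, the number $g_n$ equals
$3^{n/3}$, $4\times 3^{(n-4)/3}$ or $2\times 3^{(n-2)/3}$, according as
$n$ is 0, 1 or 2 modulo 3.

\begin{corollary}
\label{exact}
The maximum number of stable models of a 2-program with $n$ atoms is
$g_n$.
\end{corollary}
Proof: By its definition, the sequence $g_u$ is nondecreasing and
$k\,g_{u-k}\leq g_u$ for $1\leq k\leq u$. By induction, the tree rooted at
a call of size $u\geq 1$ contains at most
$\sum_{i=1}^r g_{u-k(a_i)}\leq g_u\,w(x)\leq g_u$ calls of size 0. This
proves the upper bound.

For the lower bound, we divide $n$ atoms into groups whose sizes have
product $g_n$. We take the clause $y\lar\n(z)$ for all distinct $y$ and
$z$ in the same group, and the fact $y\lar$ for each group $\{y\}$. The
stable models are the sets that omit exactly one atom from each group of
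size at least 2, and omit no other atom. There are $g_n$ of them.
\hfill$\Box$

\medskip
In particular, listing all stable models of 2-programs takes
$\Omega(3^{n/3})$ steps in the worst case, whatever algorithm is used.

\section{Discussion and conclusions}

We obtained the $O(m3^{n/3})$ bound for 2-programs from a covering
property of stable models, the identity $\sum_{x\in U}w(x)=|U|$, and one
induction that bounds both the number of models and the running time.

Several ingredients are familiar. For purely negative programs,
Proposition \ref{cover} is essentially the kernel property recalled in the
introduction. The inequality $k\leq 3^{k/3}$ plays the same part in the
minimum-degree argument for graphs \cite{wo11}. Discarding
$a_1,\ldots,a_{i-1}$ in line (6), which serves only to prevent repeated
output, follows Bron and Kerbosch \cite{bk73}. Polynomial work per call is
also absorbed into a bound of $O(3^{n/3})$ in \cite{ttt06}. Kullmann
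\cite{ku99} estimates search trees by assigning probabilities to branches,
and weights of the form $1/k(a)$ occur in the Caro--Wei bound on the
independence number (see \cite{as16}).

The step for which we know no earlier source is the choice of the
branching atom by averaging. If the sets $D(a)$ are the closed
neighborhoods of an undirected graph, a vertex of minimum degree in the
subgraph induced by $U$ has weight at most 1. So, the minimum-degree rule
is a special case. Averaging needs no symmetry, and that is why it applies
directly to the consequences of an assumption in a logic program.

Finally, the length of constraints plays no role in the proof, since they
are examined only in line (2). The results therefore hold also for
2-programs extended by arbitrary constraints. The restriction on clauses
with a head is essential to our argument. With a clause
$x\lar\n(a),\n(b)$, two false atoms may decide $x$ although neither does
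so alone. Thus, our proof does not cover the separate estimates for
3-programs and longer clauses in \cite{lt02,lt06}. It would be interesting
to know whether they can be obtained from a similar weighting.

\end{document}
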